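\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\pnc}{\mathcal{N\!C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Braid}{\mathfrak{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\lbl}{lbl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[$k$-Indivisible Noncrossing Partitions for Coxeter Groups]{$k$-Indivisible Noncrossing Partitions\\ for Finite Coxeter Groups}
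\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a finite irreducible Coxeter group of rank $kn$, we consider the reduced factorizations of a Coxeter element into $n$ irreducible factors of rank $k$. The prefixes of the factorizations in a Hurwitz orbit form a poset, which for the symmetric group is the poset of $k$-indivisible noncrossing partitions of M\"uhle, Nadeau and Williams. We show that every orbit, with exactly one exception in type $E_8$, has $n$ \emph{degrees} that give product formulas for its size and its zeta polynomial, as well as two cyclic sieving phenomena. The posets of these orbits are homotopy Cohen--Macaulay. Both type $B$ conjectures of M\"uhle, Nadeau and Williams follow. The multichains are counted as the zeros of a polynomial vector field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The symmetric group}
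Let $k,n\geq1$ and $N=kn+1$. The \emph{$k$-indivisible noncrossing partitions} of M\"uhle, Nadeau and Williams~\cite{MNW} are the prefixes of the shortest factorizations of $(1\;2\;\ldots\;N)$ into $(k{+}1)$-cycles. The main theorems of~\cite{MNW} describe these permutations by their cycle lengths, and show that their poset has
\begin{equation}\label{eq:typeA}
\frac{q+1}{Nq+1}\binom{Nq+n}{n}=\prod_{\delta\in\{2,3,\ldots,n,N\}}\frac{qN+\delta}{\delta}
\end{equation}
multichains $w_1\leq\cdots\leq w_q$. Written as on the right, this number has the shape of a Fu{\ss}--Catalan number with degrees $2,3,\ldots,n,N$. In this article we explain this shape, extend the formula to finite Coxeter groups, and refine it.

\subsection{Finite Coxeter groups}
Throughout, $W$ is a finite irreducible Coxeter group of rank
\[
r=kn,
\]
with Coxeter element $c$ and Coxeter number $h$. Write $\ell$ for reflection length. A factorization is \emph{reduced} if the lengths of its factors add up to the length of their product; trivial factors are allowed. In the \emph{absolute order}, $u\leq v$ means that $(u,u^{-1}v)$ is reduced.

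Each $w\leq c$ is a Coxeter element of a parabolic subgroup $W_w$ of rank $\ell(w)$. The \emph{components} of $w$ are the irreducible components of $W_w$, and $w$ is \emph{admissible} if all their ranks are divisible by $k$. A \emph{$k$-factorization} is a reduced factorization in which each factor has a single component, of rank $k$. A \emph{$k$-indivisible noncrossing partition} of $W$ is a prefix $t_1\cdots t_i$ of a $k$-factorization $(t_1,\ldots,t_n)$ of $c$. The description in \cite[Theorem~1.1(ii)]{MNW} extends as follows.

\begin{theorem}\label{thm:char}
An element $w\leq c$ is $k$-indivisible if and only if $w$ and its Kreweras complement $w^{-1}c$ are admissible.
\end{theorem}

The proof is in Section~\ref{sec:char}.

\subsection{The poset of a Hurwitz orbit}
In general the $k$-factorizations of $c$ form several orbits under the Hurwitz action. Following the proposal for type $B$ in \cite[Section~8.2]{MNW}, we treat one orbit $\Orb$ at a time. Let $\pnc_\Orb$ be the set of prefixes of members of $\Orb$, with the partial order generated by the relations $t_1\cdots t_{i-1}<t_1\cdots t_i$ for $(t_1,\ldots,t_n)\in\Orb$. Let $\ZZ_\Orb(q+1)$ be its number of $q$-multichains.

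For $W=E_8$ and $k=2$ we will find three orbits, of sizes $125$, $1350$ and $7875$. We call the last one \emph{the exceptional orbit}. Our main result is proved in Section~\ref{sec:enum}.

\begin{theorem}\label{thm:main}
Let $\Orb$ be any Hurwitz orbit of $k$-factorizations of $c$ other than the exceptional orbit. Then the maximal chains of $\pnc_\Orb$ correspond to the members of $\Orb$, and there are positive integers $\delta_1,\ldots,\delta_n$, given in Table~\ref{tab}, such that
\[
|\Orb|=\frac{n!\,h^n}{\delta_1\cdots\delta_n}
\qquad\text{and}\qquad
\ZZ_\Orb(q+1)=\prod_{i=1}^n\frac{qh+\delta_i}{\delta_i}.
\]
\end{theorem}

\begin{table}[ht]
\begin{tabular}{llcl}
$W$ & condition & orbits & degrees $\delta_1,\ldots,\delta_n$\\ \hline
any & $k=1$ & $1$ & the degrees of $W$\\
any & $n=1$ & $1$ & $h$\\
any & $n=2$ & each & $2h/|\Orb|,\ h$\\ \hline
$A_{kn}$ & & $1$ & $2,3,\ldots,n,\ kn+1$\\
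$B_{kn}$ & & $1$ & $2,4,\ldots,2n-2,\ 2kn$\\
$D_{kn}$ & $k\geq3$ & $1$ & $2,4,\ldots,2n-2,\ 2kn-2$\\
 & $k$ odd & $1$ & $2,4,\ldots,2n-4,\ n,\ 2kn-2$\\
 & $k$ even & $2$ & $2,4,\ldots,2n-4,\ 2n,\ 2kn-2$\\
$E_6$ & $k=2$ & $1$ & $2,3,12$\\
 & $k=2$ & $1$ & $6,9,12$\\
$E_8$ & $k=2$ & $1$ & $2,12,20,30$\\
 & $k=2$ & $1$ & $12,18,24,30$\\ \hline
\end{tabular}
\medskip
\caption{The non-exceptional orbits. In the lower part $k,n\geq2$, and every row whose condition holds contributes.}\label{tab}
\end{table}

The exception is necessary, since $7875$ is a multiple of $7$ and so does not divide $4!\cdot30^4$. In type $A$ we recover~\eqref{eq:typeA}. For $k=1$ we recover Chapoton's formula~\cite{Cha}, which has a uniform proof by Hecke algebras~\cite{GLTW}. In type $B$ we obtain the two conjectures of \cite[Section~8.2]{MNW}, which to our knowledge were open.

\begin{corollary}\label{cor:B}
Let $s_0,\ldots,s_{kn-1}$ be the simple reflections of $B_{kn}$ in linear order, with $s_0s_1$ of order $4$. The Hurwitz orbit of
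\[
(s_0\cdots s_{k-1},\ s_k\cdots s_{2k-1},\ \ldots,\ s_{kn-k}\cdots s_{kn-1})
\]
has $k^{n-1}n^n$ members. They have $2\binom{kn+n-1}{n-1}$ distinct prefixes, and the absolute order on these prefixes has zeta polynomial $q\binom{kn(q-1)+n-1}{n-1}$.
\end{corollary}

\subsection{Cyclic sieving}
Identify a $q$-multichain with the factorization $(v_0,\ldots,v_q)$ of $c$ for which $w_i=v_0\cdots v_{i-1}$, and put
\begin{align*}
\rho(v_0,\ldots,v_q)&=(v_1,\ldots,v_q,c^{-1}v_0c),\\
\rho'(v_0,\ldots,v_q)&=(v_1^{-1}v_0v_1,v_2,\ldots,v_q,c^{-1}v_1c).
\end{align*}
For $q=1$ these are Kreweras complementation and conjugation by $c$. Both exhibit the cyclic sieving phenomenon of~\cite{RSW}.

\begin{theorem}\label{thm:csp}
Let $\Orb$ be non-exceptional and let $q\geq1$. Then
\[
\Cat_\Orb^{(q)}(\tau)=\prod_{i=1}^n\frac{1-\tau^{qh+\delta_i}}{1-\tau^{\delta_i}}
\]
is a polynomial with nonnegative integer coefficients. Its value at $e^{2\pi\mathrm{i}j/((q+1)h)}$ is the number of $q$-multichains of $\pnc_\Orb$ fixed by $\rho^j$, and its value at $e^{2\pi\mathrm{i}j/(qh)}$ is the number fixed by $(\rho')^j$.
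\end{theorem}

This strengthens~\eqref{eq:typeA} already in type $A$. For $k=1$ such statements were conjectured in \cite{Arm,BR} and verified case by case; see \cite{KM2} and its references. In type $A$ with $q=1$, the map $\rho$ is a rotation of plane trees, for which related sieving results appear in~\cite{BMK}.

\subsection{Topology}
Ehrenborg and Hetyei~\cite{EH} proved that the type $A$ posets are EL-shellable, as conjectured in~\cite{MNW}. For $k=1$, shellability holds in all types~\cite{ABW}. Section~\ref{sec:top} extends the main topological consequence of these results.

\begin{theorem}\label{thm:top}
If $\Orb$ is non-exceptional, then $\pnc_\Orb$ is homotopy Cohen--Macaulay. For $n\geq2$, its proper part is homotopy equivalent to a wedge of $\prod_i(2h-\delta_i)/\delta_i$ spheres of dimension $n-2$.
\end{theorem}

\subsection{Method}
We use Bessis's description of the orbit space of $W$ by the Lyashko--Looijenga map~\cite{Bes}. Each orbit $\Orb$ defines a subvariety of this space. We parametrize it by an affine space with weights $\delta_1,\ldots,\delta_n$; this step is case by case. The deduction of Theorems~\ref{thm:main}, \ref{thm:csp} and~\ref{thm:top} from the parametrization is uniform.

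Counting factorizations by the degree of a Lyashko--Looijenga map is an established technique \cite[Chapter~5]{LZ}, \cite{Dou}, and its use for cyclic sieving is due to Douvropoulos~\cite{Dou2}. The total number of $k$-factorizations, without the division into orbits, is a sum of the decomposition numbers of~\cite{KM}. The additional step here is to realize \emph{multichains} as the simple zeros of a vector field. The fields we use are familiar from Frobenius manifolds as polynomials in the Euler field~\cite{HM}, and their role is similar to that of the systems of parameters in \cite{BR,ARR}.

\section{Preliminaries}

\subsection{Factorizations and the Hurwitz action}
For $w\leq c$, the reduced factorizations of $w$ in $W$ and in $W_w$ are the same; see \cite[Section~1]{Bes0}. In such a factorization each component of a factor lies in one component of $w$, and the ranks add up within each component of $w$. Hence a reduced product of admissible elements is admissible.

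In the \emph{Hurwitz action} of the braid group $\Braid_m$ on $m$-tuples, $\sigma_i$ replaces the entries $(g,g')$ in positions $i,i+1$ by $(g',g'^{-1}gg')$. A \emph{coarsening} of a factorization is obtained by cutting it into consecutive, possibly empty, segments and multiplying out each segment. Let $\Fact_q(\Orb)$ be the set of coarsenings $(v_0,\ldots,v_q)$ of members of $\Orb$. It is stable under $\Braid_{q+1}$, because Hurwitz moves can carry a whole segment past its neighbor.

\subsection{The Lyashko--Looijenga map}
Let $\Sym_m\cong\CC^m$ be the space of multisets of $m$ complex numbers, and let $\Conf_m\subseteq\Sym_m$ consist of those without repetitions.

Let $V$ be the complexified reflection representation. Basic invariants $f_1,\ldots,f_r$ of degrees $d_1\leq\cdots\leq d_r=h$ identify $\MM=V/W$ with $\CC^r$, on which $\CC^*$ acts with weights $d_i$. For $p\in\MM$ and $u\in\CC$, write $p+u$ for the point obtained by adding $u$ to $f_r$. Up to a scalar, the discriminant $\Delta$ of $W$ is monic of degree $r$ in $f_r$. Let $\LL(p)\in\Sym_r$ be the multiset of roots of $u\mapsto\Delta(p+u)$. Then $\LL(\tau\cdot p)=\tau^h\LL(p)$.

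We order $\CC$ lexicographically, by real part and then by imaginary part.

\begin{theorem}[Bessis]\label{thm:bessis}
The morphism $\LL$ is finite. For each $p\in\MM$, the distinct points of $\LL(p)$ carry labels in $W$, whose ordered list $\lbl(p)$ has the following properties.
\begin{enumerate}[\rm (a)]
\item The map $p\mapsto(\LL(p),\lbl(p))$ is a bijection onto the set of pairs of a multiset and a reduced factorization of $c$ whose lengths are, in order, the multiplicities.
\item If $u$ has label $w$, then $W_w$ is conjugate to the stabilizer of any vector of $V$ above $p+u$.
\item Let $\Omega=\{u:\re u<a,\ \im u>b\}$ be a quadrant. The ordered product $w_\Omega(p)$ of the labels of the points in $\Omega$ is locally constant on the set of $p$ for which $\LL(p)$ avoids the boundary of $\Omega$.
\item Over the multisets with a given partition of multiplicities, $\LL$ is a covering map. Along a path in this covering, $\lbl$ changes by the Hurwitz action of the braid traced by the distinct points.
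\end{enumerate}
\end{theorem}

See \cite[Sections~5--7]{Bes}, where (a) is the trivialization theorem and (c) is the Hurwitz rule. Parts (b) and (d) are developed in \cite[Sections~4--6]{Rip}, and \cite[Sections~3--4]{Dou} gives an exposition that completes the proof of finiteness. These sources translate the multisets to have sum zero, which does not affect the labels. Taking $b$ very negative shows that (c) also holds for half-planes $\re u<a$. Below we refer to the four parts simply as (a)--(d).

\section{$k$-Indivisible noncrossing partitions and charts}

\subsection{The variety of an orbit}
Let $X\subseteq\MM$ be the set of points all of whose labels are admissible. It is stable under $\CC^*$ and under $p\mapsto p+u$. Let $X^\circ\subseteq X$ be the set of points labeled by a $k$-factorization. By (a) and (d), $X^\circ$ is a covering space of $\Conf_n$, and its connected components are the sets $X^\circ_\Orb=\{p:\lbl(p)\in\Orb\}$. Let $X_\Orb$ be the closure of $X^\circ_\Orb$ in the usual topology.

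\begin{lemma}\label{lem:closure}
The set $X$ is closed, and $X_\Orb$ consists of the points $p$ for which $\lbl(p)$ is a coarsening of a member of $\Orb$.
\end{lemma}
\begin{proof}
By (d), all the sets involved are stable under $\CC^*$. So we need only consider points $p$ for which the distinct points of $\LL(p)$ have distinct real parts. By (c), $\lbl(p)$ is then a coarsening of $\lbl(p')$ for every $p'$ near $p$. This shows that $X$ is closed, and gives one inclusion.

Conversely, let $\lbl(p)$ be a coarsening of $\mathbf t\in\Orb$. Split each point of $\LL(p)$ into nearby points of multiplicity $k$. By (a) we obtain points $p_j$ labeled by $\mathbf t$ with $\LL(p_j)\to\LL(p)$. Since $\LL$ is proper, a subsequence converges. Its limit has the same multiset and labels as $p$, and so equals $p$.
\end{proof}

\begin{definition}
A \emph{chart} with \emph{degrees} $\delta_1,\ldots,\delta_n\in\mathbb{Z}_{>0}$ is an injective polynomial map $\iota\colon\CC^n\to\MM$ with image in $X$, such that
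\[
\iota(\tau^{\delta_1}y_1,\ldots,\tau^{\delta_n}y_n)=\tau\cdot\iota(y)\qquad\text{for all }\tau\in\CC^*.
\]
\end{definition}

Given a chart, we speak of the labels of $y$ for those of $\iota(y)$. Let $\Lambda(y)\in\Sym_n$ be $\LL(\iota(y))$ with all multiplicities divided by $k$. Its $j$-th power sum $\pi_j(y)$ is a polynomial, homogeneous of degree $jh$ when $\deg y_i=\delta_i$. By (a) and injectivity, the only common zero of $\pi_1,\ldots,\pi_n$ is the origin. Thus $\Lambda\colon\CC^n\to\Sym_n$ is a finite morphism, and in particular it is proper, open and surjective. Put $Y^\circ=\Lambda^{-1}(\Conf_n)$.

\begin{lemma}\label{lem:chart}
The image of a chart is $X_\Orb$ for a single orbit $\Orb$. The map $\Lambda$ is locally biholomorphic on $Y^\circ$, and $|\Orb|=n!\,h^n/(\delta_1\cdots\delta_n)$.
\end{lemma}
\begin{proof}
The set $Y^\circ=\iota^{-1}(X^\circ)$ is nonempty and Zariski open, hence connected and dense. Its image is open in $X^\circ$ by invariance of domain, and closed in $X^\circ$ because $\iota$ is proper. So $\iota$ maps $Y^\circ$ homeomorphically onto some $X_\Orb^\circ$, and the first claim follows by taking closures. On $Y^\circ$ the holomorphic map $\Lambda$ is now a covering of degree $|\Orb|$. It is therefore locally biholomorphic, and the weighted B\'ezout theorem gives its degree.
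\end{proof}

In this situation we say that $\Orb$ \emph{has a chart}.

\subsection{Multichains}

\begin{lemma}\label{lem:refine}
Suppose that $\Orb$ has a chart, and let $\mathbf v\in\Fact_q(\Orb)$ with $\ell(v_i)=kn_i$. The members of $\Orb$ that have $\mathbf v$ as a coarsening form a single orbit under $\Braid_{n_0}\times\cdots\times\Braid_{n_q}$.
\end{lemma}
\begin{proof}
Let $U\subseteq\Sym_n$ be the connected open set of multisets having $n_i$ points in the strip $|\re u-i|<\frac12$ for each $i$. Let $Y_{\mathbf v}\subseteq\Lambda^{-1}(U)$ consist of the points whose labels in the $i$-th strip multiply to $v_i$ for each $i$. By (c), it is a union of connected components of $\Lambda^{-1}(U)$. Each of these components maps onto $U$, since $\Lambda$ is open and proper. But by (a), only one point of $Y_{\mathbf v}$ lies over the multiset in which each $i$ has multiplicity $n_i$. Hence $Y_{\mathbf v}$ is connected.

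Removing a hypersurface from a connected open subset of $\CC^n$ leaves it connected, so $Y_{\mathbf v}\cap Y^\circ$ is connected too. Two factorizations as in the statement label two points of this set over the same multiset. A path between them projects to a loop in $U\cap\Conf_n$, whose braid lies in $\Braid_{n_0}\times\cdots\times\Braid_{n_q}$. Now apply~(d).
\end{proof}

\begin{corollary}\label{cor:chains}
If $\Orb$ has a chart, then the maximal chains of $\pnc_\Orb$ correspond to the members of $\Orb$, and the $q$-multichains to the members of $\Fact_q(\Orb)$.
\end{corollary}
\begin{proof}
Let $\mathbf t,\mathbf t'\in\Orb$ have the same $i$-th prefix. By Lemma~\ref{lem:refine}, some $(\beta,\beta')\in\Braid_i\times\Braid_{n-i}$ sends $\mathbf t$ to $\mathbf t'$. Applying only $\beta'$ shows that $(t_1,\ldots,t_i,t'_{i+1},\ldots,t'_n)\in\Orb$. Each cover relation in a maximal chain comes from a member of $\Orb$, and by splicing these one after another we obtain a member that gives the whole chain. Finally, every multichain is supported on a maximal chain.
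\end{proof}

\section{The Hurwitz orbits}\label{sec:orbits}

\begin{proposition}\label{prop:class}
Every Hurwitz orbit of $k$-factorizations has a chart, except for one orbit of size $7875$ for $W=E_8$ and $k=2$. The orbits with charts and their degrees are those of Table~\ref{tab}.
\end{proposition}

The proof occupies Sections~\ref{sec:small}--\ref{sec:exc}.

\subsection{Small parameters}\label{sec:small}
For $k=1$ the identity of $\MM$ is a chart, and for $n=1$ the $f_r$-axis is one. Let $n=2$ and $p\in X^\circ_\Orb$. Since $\LL(p)$ has two distinct points, the set $J=\{i<r:f_i(p)\neq0\}$ is nonempty. Put $\delta=\gcd\{d_i:i\in J\}$. Define $\iota(y_1,y_2)$ by $f_i=y_1^{d_i/\delta}f_i(p)$ for $i\in J$, by $f_r=y_2$, and by $f_i=0$ otherwise. This map is injective. Its image is the closure of the set of points $\tau\cdot p+u$, which lies in $X$. So it is a chart for $\Orb$ with degrees $\delta,h$, and $\delta=2h/|\Orb|$ by Lemma~\ref{lem:chart}.

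If $k\geq2$ and $n\geq3$, then either $W$ is of classical type, or $k=2$ and $W$ is $E_6$ or $E_8$.

\subsection{Classical types}
Let $k,n\geq2$. In each type we encode the orbit of a vector $v$ using a monic polynomial $P(z)$, and take $f_r=-P(0)$, so that $p+u$ corresponds to $P-u$. Membership in $X$ is read off from~(b). The letter $Q$ denotes a monic polynomial of degree $n$.

\emph{Type $A$.} Let $P=\prod_{i=1}^{N}(z-v_i)$, where $\sum v_i=0$. A root of $P-u$ of multiplicity $m$ gives a component $A_{m-1}$. So $X$ is given by $P'=NQ^k$, where $Q$ has no term $z^{n-1}$. The free coefficients of $Q$, together with $P(0)$, form a chart with image $X$ and degrees $2,\ldots,n,N$.

\emph{Type $B$.} Let $P=\prod_{i=1}^r(z-v_i^2)$, so that $z$ has weight $2$. A root $z_0$ of $P-u$ of multiplicity $m$ gives a component $A_{m-1}$ if $z_0\neq0$, and $B_m$ if $z_0=0$. In both cases the rank is $\ord_{z_0}(zP')$. So $X$ is given by $zP'=rQ^k$, where $Q(0)=0$. The free coefficients of $Q$, together with $P(0)$, form a chart with image $X$ and degrees $2,4,\ldots,2n-2,2r$.

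\emph{Type $D$.} Write $\prod_{i=1}^r(z-v_i^2)=zP(z)+g^2$, where $g=\mathrm{i}^rv_1\cdots v_r$. A point of $\MM$ is a pair $(P,g)$. A root $z_0$ of $z(P-u)+g^2$ of multiplicity $m\geq2$ gives a factor $A_{m-1}$ of the stabilizer if $z_0\neq0$, and $D_m$ if $z_0=0$. In both cases the rank is $\ord_{z_0}(z^2P'-g^2)$, and every root of this polynomial arises for exactly one $u$. So $X$ is given by
\[
z^2P'-g^2=(r-1)Q^k,
\]
except that for $k=2$ a simple root of $Q$ at $0$ is forbidden, since $D_2$ is reducible. The equation can be solved for $P'$ exactly when $g^2=(1-r)Q(0)^k$ and $Q(0)Q'(0)=0$. Fix $\gamma$ with $\gamma^2=1-r$. Then $X$ is the union of the following families:
\begin{itemize}
\item for $k\geq3$: $Q(0)=0$ and $g=0$;
\item for $k$ odd: $Q'(0)=0$, $Q(0)=s^2$ and $g=\gamma s^k$, where $s$ has weight $n$;
\item for $k$ even and each sign: $Q'(0)=0$, $Q(0)=s$ and $g=\pm\gamma s^{k/2}$, where $s$ has weight $2n$.
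\end{itemize}
Each family is a chart, whose coordinates are $P(0)$, the unconstrained coefficients of $Q$, and $s$ where present. Their images are distinct, and their degrees are as in Table~\ref{tab}.

\subsection{Types $E_6$ and $E_8$}\label{sec:E}
Let $k=2$, so that $n=3$ or $n=4$. By the theorem of Brieskorn and Slodowy \cite[Sections~6.5 and~8.7]{Slo}, $\MM$ is equivariantly isomorphic to the space of polynomials
\[
F(x,z)=-\tfrac13x^3+a(z)x+b(z),
\]
where $\deg a<n$, and $b'$ is monic of degree $n$ with no term $z^{n-1}$. The weights of $(x,z)$ are $(4,3)$ for $E_6$ and $(10,6)$ for $E_8$. The components of the stabilizer of a vector above $F$ correspond to the singular points of $F=0$, and their ranks are the Milnor numbers. We take $f_r=-b(0)$. Then $F\in X$ if and only if all critical points of $F$ have even Milnor number.

We will specify only $(a,b')$, and only up to a translation of $z$. It is understood that one translates to remove the term $z^{n-1}$ of $b'$, and then adds $b(0)$ as a parameter of weight $h$.

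If $a=0$, the Jacobian ideal is $(x^2,b')$ and all Milnor numbers are even. This gives a chart with degrees $6,9,12$ for $E_6$, and $12,18,24,30$ for $E_8$.

In general the critical points are given by $x^2=a$ and $a'x+b'=0$. The order at $z_0$ of the resultant $b'^2-aa'^2$ is the sum of the Milnor numbers on the line $z=z_0$. If $F\in X$, this resultant is therefore the square of a monic polynomial $T$ of degree $n$. Putting $G=(b'+T)/2$ and $H=(b'-T)/2$, we get
\begin{equation}\label{eq:GH}
b'=G+H,\qquad 4GH=aa'^2,\qquad G\text{ monic of degree }n.
\end{equation}
Conversely, suppose that \eqref{eq:GH} holds with $G,H$ coprime. Then the resultant is $(G-H)^2$, and none of its roots is a root of $a'$. Each root thus carries a single critical point, and $F\in X$.

Call $a$ \emph{generic} if $\deg a=n-1$ and $aa'$ is squarefree. We claim that the points of $X$ where $a$ is neither zero nor generic form a set of dimension less than $n$. If $a$ is a nonzero constant, then $b'$ must be a square, which is impossible for $E_6$ and leaves three parameters for $E_8$. If $a$ is not constant, then \eqref{eq:GH} leaves finitely many choices of $b'$. The non-generic $a$ depend on $n-1$ parameters; translation removes one and $b(0)$ adds one. This proves the claim. Hence, over a general point of $\Conf_n$, every point of $X^\circ$ has $a=0$ or $a$ generic.

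If $F\in X$ and $a$ is generic, then $G$ and $H$ are coprime. Indeed, a common root $z_0$ would satisfy $a'(z_0)=b'(z_0)=0\neq a(z_0)$. The two points $(\pm\sqrt{a(z_0)},z_0)$ would be critical, and hence degenerate. The Hessian determinant there is $-2x(a''x+b'')$, so $a''(z_0)=0$, a contradiction.

It remains to distribute the roots of $aa'^2$ between coprime $G$ and $H$. Up to translation, there is one possibility for $E_6$:
\begin{equation}\label{eq:E6}
a=\alpha(z^2-s^2),\qquad G=z^2(z+s),\qquad H=\alpha^3(z-s).
\end{equation}
For $E_8$, the polynomial $G$ receives either both double roots or only one:
\begin{equation}\label{eq:E8a}
a=\alpha(z^3+3\beta z)+\gamma,\qquad G=(z^2+\beta)^2,\qquad H=\tfrac94\alpha^2a;
\end{equation}
\begin{equation}\label{eq:E8b}
\begin{gathered}
a=\alpha(z-s)(z^2+ez+es),\qquad G=z^2(z^2+ez+es),\\
H=\tfrac14\alpha^3(z-s)(3z+2e-2s)^2.
\end{gathered}
\end{equation}
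These three families lie in $X$ for all values of the parameters, since $X$ is closed.

Suppose that two members of \eqref{eq:E6} differ by a translation. They have the same $\alpha$. The translation is trivial: look at $a$ if $\alpha\neq0$, and at the multiple root of $b'$ if $\alpha=0$. Then $b'$ determines $s$. So \eqref{eq:E6} is a chart, with degrees $2,3,12$. Two members of \eqref{eq:E8a} that differ by a translation also have the same $\alpha$. The translation is trivial because $z^3$ has coefficient $\frac94\alpha^3$ in $b'$, and then $(a,b')$ determines $\beta$ and $\gamma$. So \eqref{eq:E8a} is a chart, with degrees $2,12,20,30$.

\subsection{The exceptional orbit}\label{sec:exc}
The parameters for which \eqref{eq:E8b} lies in $X^\circ$ form a Zariski open, hence connected, set. So the remaining $k$-factorizations in $E_8$ form at most one orbit. We now count them.

Translate the four critical values of \eqref{eq:E8b} to have sum zero. Their power sums $\pi_2,\pi_3,\pi_4$ are polynomials of degrees $60,90,120$ in $\alpha,s,e$, which have weights $2,6,6$. For general $\kappa_2,\kappa_3,\kappa_4$, the solutions of $\pi_j=\kappa_j$ are simple and have $a$ generic. Since $F$ determines $G$, they give distinct points of $X^\circ$ outside the two charts. The number $\nu$ of solutions is therefore the number we want.

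Introduce a variable $\eta$ of weight $1$, and consider the equations
\begin{equation}\label{eq:curve}
\pi_j=\kappa_j\eta^{30j}\qquad(j=2,3,4).
\end{equation}
If $\eta=0$, all critical values coincide. By (a), this means that $a=0$ and $b'$ is a fourth power, that is, $\alpha=e=0$. So \eqref{eq:curve} is a complete intersection curve. Its weighted degree, the limit of $(1-\tau)$ times its Hilbert series as $\tau\to1$, is $60\cdot90\cdot120/(2\cdot6\cdot6)=9000$. It consists of $\nu$ reduced components parametrized by $\eta$, each of degree $1$, and of the $s$-axis, which has degree $1/6$ and some multiplicity $I$.

We compute $I$ in the slice $s=1$. Give $\alpha,e,\eta$ the new weights $8,12,1$. By inspection of \eqref{eq:E8b}, each coordinate $f_i$ has order at least $d_i$, and the terms of order exactly $d_i$ form the family
\[
a=-\alpha(z^2+e),\qquad b'=z^4+ez^2-\alpha^3.
\]
The initial forms of \eqref{eq:curve} are the same equations for this family. They have no solution with $\eta\neq0$, because a two-parameter family misses a general $\kappa$. With $\eta=0$ they force $\alpha=e=0$. Hence $I=60\cdot90\cdot120/(8\cdot12)=6750$, and
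\[
\nu=9000-6750/6=7875.
\]
This completes the proof of Proposition~\ref{prop:class}.

\subsection{Characterization of $k$-indivisible noncrossing partitions}\label{sec:char}

\begin{lemma}\label{lem:exist}
Every admissible element has a $k$-factorization.
\end{lemma}
\begin{proof}
Treating the components separately, we need only show that $c$ has one. The charts constructed above provide one except for $F_4$ and $H_4$ with $k=2$, for $E_8$ with $k=4$, and for $E_6$ with $k=3$. In the first three cases, cut the Coxeter diagram into two connected halves and use that Coxeter elements are conjugate. In the last case, $-x^3/3+x+z^4/4$ has two critical points of Milnor number $3$ with different values, and its labels form a $3$-factorization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
A prefix of a $k$-factorization and its complement are reduced products of admissible elements, so they are admissible. Conversely, concatenate $k$-factorizations of $w$ and $w^{-1}c$.
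\end{proof}

\begin{proposition}\label{prop:induced}
In type $B$, the order of $\pnc_\Orb$ is the restriction of the absolute order.
\end{proposition}
\begin{proof}
Let $u\leq v$ be $k$-indivisible, and put $x=u^{-1}v$ and $z=v^{-1}c$. Then $u$, $z$, $ux$ and $xz$ are admissible. It suffices to show that $x$ is admissible: by Lemma~\ref{lem:exist}, $(u,x,z)$ is then a coarsening of a $k$-factorization, and there is only one orbit.

Realize $B_r$ as the permutations of $\mathbb{Z}/2r$ commuting with the half-turn $i\mapsto i+r$, with $c(i)=i+1$. The interval below $c$ is the poset of noncrossing partitions invariant under the half-turn~\cite{BGN}. The components of an element correspond to the half-turn orbits of its nontrivial cycles.

Form a bipartite graph whose vertices are the cycles of $ux$ and the cycles of $xz$, including fixed points. For each cycle of $x$, draw an edge between the two cycles that contain it. This graph is connected, because $c=(ux)x^{-1}(xz)$ is transitive. Since $(u,x,z)$ is also reduced in the symmetric group, the numbers of cycles satisfy $\cyc(ux)+\cyc(xz)=\cyc(x)+1$. So the graph is a tree. The half-turn preserves the bipartition, and the quotient by it is again a tree.

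Weight each edge of the quotient by the rank of the corresponding component of $x$, or by $0$ for fixed points. The weights at a vertex add up to the rank of a component of $ux$ (or $xz$, or to $0$), minus the ranks of the components of $u$ (or $z$) inside it. This is divisible by $k$. Removing leaves one at a time, we see that every weight is divisible by $k$.
\end{proof}

\section{Enumerative properties}\label{sec:enum}

Fix an orbit $\Orb$ with a chart. Put $A=\CC[y_1,\ldots,y_n]$, a finite module over the coordinate ring $A_0=\CC[\pi_1,\ldots,\pi_n]$ of $\Sym_n$. For a set $S$ of $q+1$ complex numbers, let
\[
Y_S=\{y\in\CC^n:\text{all points of }\Lambda(y)\text{ lie in }S\}.
\]
Give the trivial label to the points of $S$ not in $\Lambda(y)$. By (a) and Lemmas~\ref{lem:closure} and~\ref{lem:chart}, the labels define a bijection $Y_S\to\Fact_q(\Orb)$. By Corollary~\ref{cor:chains},
\begin{equation}\label{eq:YS}
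|Y_S|=\ZZ_\Orb(q+1)\qquad\text{for every }S\text{ of size }q+1.
\end{equation}

\subsection{A vector field}
For $R\in\CC[z]$, the operator
\[
\xi_R=\sum_{i=1}^nR(u_i)\frac{\partial}{\partial u_i}
\]
preserves symmetric polynomials in $u_1,\ldots,u_n$, and so is a derivation of $A_0$. The next lemma is an instance of the classical lifting of vector fields tangent to a discriminant; compare~\cite{Arn}.

\begin{lemma}\label{lem:lift}
The derivation $\xi_R$ extends uniquely to $A$. The resulting vector field on $\CC^n$ vanishes at $y$ if and only if $R$ vanishes at every point of $\Lambda(y)$.
\end{lemma}
\begin{proof}
There is a unique extension to the fraction field of $A$, and by Lemma~\ref{lem:chart} it has no poles on $Y^\circ$. Let $D$ be an irreducible component of the complement of $Y^\circ$. It maps finitely onto the hypersurface $\mathcal D=\Sym_n\setminus\Conf_n$. Near a general point of $D$ there are thus local coordinates in which $\Lambda$ is
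\[
(\tilde x,x_2,\ldots,x_n)\mapsto(x_1,x_2,\ldots,x_n),\qquad x_1=\tilde x^{\,m},
\]
and $\mathcal D=\{x_1=0\}$. The field $\xi_R$ is tangent to $\mathcal D$, because $u_i-u_j$ divides $R(u_i)-R(u_j)$. So $\xi_R(x_1)=gx_1$ with $g$ holomorphic, and $\xi_R(\tilde x)=g\tilde x/m$ is holomorphic. The extension therefore has no pole along any divisor, and is polynomial.

We have $\xi_R(\pi_j)=j\sum_iu_i^{j-1}R(u_i)$ for all $j\geq1$. If $\xi_R$ vanishes at $y$, then all these sums vanish, and the Vandermonde determinant shows that $R$ vanishes on $\Lambda(y)$. Conversely, if $R$ vanishes on $\Lambda(y)$, then $\Lambda(y)$ is a zero of the field on $\Sym_n$. The integral curve through $y$ then stays in a finite fiber of $\Lambda$, so it is constant.
\end{proof}

From now on let $R=\prod_{s\in S}(z-s)$, and let $I_S\subseteq A$ be the ideal generated by $\xi_R(y_1),\ldots,\xi_R(y_n)$. Its zero set is $Y_S$.

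\begin{lemma}\label{lem:hilbert}
Filter $A/I_S$ by weighted degree. The associated graded algebra is finite-dimensional, with Hilbert series $\Cat^{(q)}_\Orb(\tau)$.
\end{lemma}
\begin{proof}
The derivation $\xi_{z^j}$ is homogeneous of degree $(j-1)h$. Hence $\xi_R(y_i)$ is the sum of the form $\xi_{z^{q+1}}(y_i)$, of degree $qh+\delta_i$, and terms of lower degree. By Lemma~\ref{lem:lift}, these $n$ forms vanish simultaneously only at the origin. They are therefore a regular sequence. It follows that they generate the ideal of leading forms of $I_S$, and that the quotient has the stated Hilbert series.
\end{proof}

\begin{lemma}\label{lem:simple}
If the numbers $R'(s)$ for $s\in S$ are linearly independent over $\mathbb Q$, then $I_S$ is radical.
\end{lemma}
\begin{proof}
Let $y\in Y_S$ have maximal ideal $\mm$, and put $\nn=\mm\cap A_0$. The derivation $\xi_R$ preserves all powers of $\mm$ and of $\nn$. We must show that it is invertible on $\mm/\mm^2$, for then the $\xi_R(y_i)$ generate $\mm$ locally.

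Let $m_s$ be the multiplicity of $s$ in $\Lambda(y)$, and put $\pi_{s,j}=\sum(u_i-s)^j$, summed over the $u_i$ near $s$. The $\pi_{s,j}$ with $1\leq j\leq m_s$ are local coordinates at $\Lambda(y)$, and those with $j>m_s$ vanish there to second order. Moreover, $\xi_R(\pi_{s,j})$ is $jR'(s)\pi_{s,j}$ plus a linear combination of the $\pi_{s,j'}$ with $j'>j$. So the eigenvalues of $\xi_R$ on $\nn/\nn^2$ are the numbers $jR'(s)$ with $1\leq j\leq m_s$. Its eigenvalues on any $\nn/\nn^{M+1}$ are nonempty sums of these, and by hypothesis they are nonzero.

Choose $M\geq1$ so that every element of $A$ satisfies a monic equation of degree $M$ over $A_0$. Decompose $T=A/\mm^{M+1}$ into generalized eigenspaces $T_\lambda$ of $\xi_R$. The Leibniz rule gives $T_\lambda T_\mu\subseteq T_{\lambda+\mu}$, so the projection $T\to T_0$ is $T_0$-linear. By the previous paragraph it kills the image of $\nn$, and so sends each $a\in A_0$ to the constant $a(y)$.

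Suppose that $\xi_R$ is singular on $\mm/\mm^2$. Then some $g\in\mm\setminus\mm^2$ has its class in $T_0$. Projecting an equation $g^M+a_1g^{M-1}+\cdots+a_M=0$ with $a_i\in A_0$, we find
\[
g^M+a_1(y)g^{M-1}+\cdots+a_M(y)\in\mm^{M+1}.
\]
This is impossible, since $g^j$ vanishes at $y$ to order exactly $j$.
\end{proof}

\subsection{Zeta polynomial}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:class}, $\Orb$ has a chart. In view of Lemma~\ref{lem:chart} and Corollary~\ref{cor:chains}, only the zeta polynomial remains.

Let $q\geq2$, and let $S$ consist of algebraically independent numbers $z_0,\ldots,z_q$. The monomial $z_i^q$ occurs in $R'(z_i)=\prod_{j\neq i}(z_i-z_j)$ and in no other $R'(z_j)$. So Lemma~\ref{lem:simple} applies. With \eqref{eq:YS} and Lemma~\ref{lem:hilbert}, it gives
\[
\ZZ_\Orb(q+1)=|Y_S|=\dim A/I_S=\prod_{i=1}^n\frac{qh+\delta_i}{\delta_i}.
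\]
The two outer terms are polynomials in $q$, so they agree for all $q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The given tuple is a $k$-factorization, so its orbit is the unique one, with degrees $2,4,\ldots,2n-2$ and $h=2kn$. Theorem~\ref{thm:main} gives $|\Orb|=n(kn)^{n-1}$ and $\ZZ_\Orb(q+1)=(q+1)\binom{knq+n-1}{n-1}$. By Proposition~\ref{prop:induced} the order is the absolute order, and the number of elements is $\ZZ_\Orb(2)$.
\end{proof}

\subsection{Cyclic sieving}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
The first claim follows from Lemma~\ref{lem:hilbert}. By the same lemma, \eqref{eq:YS} and Theorem~\ref{thm:main}, we now have $\dim A/I_S=|Y_S|$ for \emph{every} $S$. So $A/I_S$ is always the algebra of functions on $Y_S$.

Let $\zeta$ be a root of unity with $\zeta^hS=S$. As an element of $\CC^*$ it permutes $Y_S$, and its number of fixed points is its trace on $A/I_S$. This trace can be computed on the associated graded algebra, where it equals $\Cat_\Orb^{(q)}(\zeta)$.

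Take $R=z^{q+1}-1$ and $\zeta=e^{2\pi\mathrm{i}/((q+1)h)}$. As $\tau$ runs along the arc from $1$ to $\zeta$, the set $\tau^hS$ turns by one step. The resulting braid is conjugate to $\sigma_1\cdots\sigma_q$. Applying $\sigma_1,\ldots,\sigma_q$ in succession gives $\rho$. By (d), the action of $\zeta$ on $Y_S\cong\Fact_q(\Orb)$ is thus conjugate to $\rho^{\pm1}$, so $\zeta^j$ and $\rho^j$ have equally many fixed points.

For $\rho'$, take $R=z^{q+1}-z$ and $\zeta=e^{2\pi\mathrm{i}/(qh)}$. Now $q$ points turn by one step around a central point. This braid is conjugate to $\sigma_1^2\sigma_2\cdots\sigma_q$, which acts as $\rho'$.
\end{proof}

\section{Topological properties}\label{sec:top}

A bounded graded poset is \emph{homotopy Cohen--Macaulay} if the order complex of each open interval is homotopy equivalent to a wedge of spheres of its own dimension. The first step of the next proof is analogous to the description of the classical order complex by polynomials with real critical values in~\cite{DM}.

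\begin{proposition}\label{prop:milnor}
Suppose that $\Orb$ has a chart and that $n\geq2$. The proper part of $\pnc_\Orb$ is homotopy equivalent to $\mathcal F=\{y\in\CC^n:\pi_1=0,\ \pi_2=1\}$, and $\mathcal F$ is homotopy equivalent to a wedge of $(n-2)$-spheres.
\end{proposition}
\begin{proof}
Let $K\subseteq\mathcal F$ be the compact set where $\Lambda(y)$ is real. A point of $K$ has distinct points $u_0<\cdots<u_q$ with $q\geq1$, and its labels give a chain $w_1<\cdots<w_q$ in the proper part. Send it to the point
\[
\sum_{i=1}^q\frac{u_i-u_{i-1}}{u_q-u_0}\,w_i
\]
of the order complex. The equations of $\mathcal F$ normalize a real multiset under translation and positive scaling, so this map is bijective by (a) and Corollary~\ref{cor:chains}. The coefficient of $w$ is proportional to the measure of the set of $a\in\mathbb R$ for which the labels to the left of $a$ multiply to $w$. By (c) the map is continuous, and hence a homeomorphism.

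For $y\in\mathcal F$ and $0\leq\theta\leq1$, define $y_\theta$ by multiplying the imaginary parts of $\Lambda(y)$ by $\theta$ and keeping the labels. For $\theta=0$, multiply in order the labels of points that merge. The point $y_\theta$ exists by (a) and Lemma~\ref{lem:closure}. To check continuity, let $(y',\theta')\to(y,\theta)$, and let $\Omega$ be a quadrant whose boundary avoids $\Lambda(y_\theta)$. Eventually, the points of $\Lambda(y')$ that move into $\Omega$ are those in a fixed quadrant whose boundary avoids $\Lambda(y)$. By (c), we then have $w_\Omega(y'_{\theta'})=w_\Omega(y_\theta)$. These products determine all the labels, by induction on the number of points in $\Omega$. So $y_\theta$ is the only possible limit point of $y'_{\theta'}$, and continuity follows because $\Lambda$ is proper.

If $\Lambda(y)$ consists of the points $a_j+\mathrm{i}b_j$, then $\pi_1(y_\theta)=0$ and $\pi_2(y_\theta)=\sum a_j^2-\theta^2\sum b_j^2\geq1$. Rescaling $y_\theta$ by a positive element of $\CC^*$ gives a deformation retraction of $\mathcal F$ onto $K$.

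The field $\xi_1$, for the constant polynomial $R=1$, satisfies $\xi_1(\pi_1)=n$. So the homogeneous polynomial $\pi_1$ contains some $y_i$ as a linear term, and $\{\pi_1=0\}$ is a weighted affine space of dimension $n-1$. At a critical point of $\pi_2$ on this space we have $d\pi_2=\lambda\,d\pi_1$. Evaluating on $\xi_1$ gives $\lambda=0$, and evaluating on $\xi_{z^j}$ then gives $\pi_{j+1}=0$ for all $j$. So there is no critical point other than the origin. By Milnor's theorem \cite[Theorem~6.5 and Lemma~9.4]{Mil}, a nonzero level set of such a weighted homogeneous polynomial in $n-1$ variables is homotopy equivalent to a wedge of $(n-2)$-spheres.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Proposition~\ref{prop:milnor} treats the whole poset. The number of spheres is the absolute value of the M\"obius invariant $\ZZ_\Orb(-1)=\prod_i(\delta_i-2h)/\delta_i$.

Let $[u,v]$ be a smaller interval. By Lemma~\ref{lem:refine} and Corollary~\ref{cor:chains}, its maximal chains form one Hurwitz orbit of $k$-factorizations of $u^{-1}v$. Each factor lies in one component of $u^{-1}v$, and factors in different components commute. So this orbit consists of all shuffles of members of orbits $\Orb_1,\ldots,\Orb_m$, one for each component, and
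\[
[u,v]\cong\pnc_{\Orb_1}\times\cdots\times\pnc_{\Orb_m}.
\]
A proper parabolic subgroup of $W$ has no component $E_8$, so each $\Orb_i$ has a chart. The proper part of a product of two bounded posets is the suspension of the join of their proper parts~\cite{Wal}. The claim now follows from Proposition~\ref{prop:milnor}, with the empty complex counted as a $(-1)$-sphere.
\end{proof}

\section{Open Problems}

\subsection{Shellability}
Theorem~\ref{thm:top} does not produce a shelling. Does the EL-labeling of~\cite{EH} extend to all non-exceptional orbits?

\subsection{The exceptional orbit}
We have determined the size of the exceptional orbit, but not the zeta polynomial or the homotopy type of its poset. Is there a combinatorial property that distinguishes it from all other orbits?

\subsection{Complex reflection groups}
Bessis's theory applies to well-generated complex reflection groups. Which Hurwitz orbits of $k$-factorizations have charts in that setting? Outside the infinite families, the only new case with $k\geq2$ and $n\geq3$ is $G_{34}$ with $k=2$.

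\end{document}
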